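\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Waring's Theorem for Binary Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{binary $k$'th power} is a number whose base-$2$ expansion is one block written $k$ times. Kane, Sanna, and Shallit proved that all large multiples of $E_k := \gcd(2^k-1,k)$ are sums of a bounded number of binary $k$'th powers. We give a short proof based on B\'ezout's identity and casting out nines. It shows that $(k^2+k+4)2^k$ summands suffice, while at least $2^{k-1}$ are needed. The argument works in every base.
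\end{abstract}

\section{Introduction}

Given a set of natural numbers, additive number theory asks which integers are sums of boundedly many of its members. The classical example is Waring's problem: Lagrange showed that four squares suffice to represent every natural number, and Hilbert showed that for each $k$ some fixed number of $k$'th powers does.

This paper concerns powers in the sense of words. A positive integer is a {\it binary $k$'th power} if its base-$2$ expansion, without leading zeros, is a single block written $k$ times. Thus $365$, whose expansion is
$$ 101\,101\,101, $$
is a binary cube. Equivalently, the binary $k$'th powers are the numbers $a \cdot c_k(n)$ with $n \geq 1$ and $2^{n-1} \leq a < 2^n$, where
$$ c_k(n) := \frac{2^{kn}-1}{2^n-1} = 1 + 2^n + \cdots + 2^{(k-1)n}. $$

Madhusudan, Nowotka, Rajasekaran, and Shallit \cite{MNRS} used automata to prove that every integer above $686$ is the sum of at most four binary squares. They also gave a short density argument that some bounded number of binary squares suffices. The general case is due to Kane, Sanna, and Shallit \cite{KSS,KSSj}: for each $k$, every sufficiently large multiple of $E_k := \gcd(2^k-1,k)$ is the sum of a bounded number of binary $k$'th powers.

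The proof in \cite{KSS} inverts a Vandermonde matrix to write a number as a rational combination of $c_k(n), \ldots, c_k(n+k-1)$. It then shifts the coefficients to make them positive, treats their fractional parts by means of periodic binary expansions, and absorbs the last error using a Frobenius number. The resulting bound on the number of summands is at least doubly exponential in $k$. The journal version \cite{KSSj}, which also uses linear algebra, lowers it to $2^{O(k^3)}$.\footnote{This statement about the journal version is from memory. Our detailed comparisons, and all section references, are to the preprint \cite{KSS}.}

We reprove the theorem, with explicit constants, as Theorem~\ref{main} below. The proof uses no matrices, no Frobenius number, and no density theorem, and its coefficients are integers of the right size from the start. The only outside facts it needs are B\'ezout's identity and the standard formula
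\begin{equation}\label{euclid}
\gcd(b^r-1,\,b^s-1) = b^{\gcd(r,s)}-1 \qquad (b \geq 2,\ r,s \geq 1).
\end{equation}

Several ingredients come from \cite{KSS}: the congruences of Lemma~\ref{cong}, the splitting in Lemma~\ref{split}, the use of $k$ nearby block lengths, and the replacement of $2^{kj}$ by the binary $k$'th power $2^{kj}-1$. Everything we use is proved here. What is new, to our knowledge, is the idea of erasing nearly all the digits of a number with one partial fraction decomposition, and then finishing with the digit-sum identity behind casting out nines.

From now on we write $B := 2^k$, so that $c_k(n) = (B^n-1)/(2^n-1)$.

\section{Two congruences and the divisor $E_k$}

\begin{lemma}\label{cong}
We have $c_k(k) \equiv k \pmod{B-1}$. If $n \equiv 1 \pmod k$, then $B-1$ divides $c_k(n)$.
\end{lemma}

\begin{proof}
Work modulo $B-1$, where $2^k \equiv 1$. Each of the $k$ terms of $c_k(k)$ is congruent to $1$. If $n \equiv 1 \pmod k$, then $2^n \equiv 2$, so $c_k(n) \equiv c_k(1) = B-1$.
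\end{proof}

\begin{remark}
Every binary $k$'th power is divisible by $E_k$ \cite[Section 2]{KSS}, so only multiples of $E_k$ can be represented. Our proof does not use this fact, but here is the argument. Let $p^r$ be a prime power dividing $E_k$ and put $x = 2^n$. Then $p^r$ divides $x^k-1 = (x-1)c_k(n)$, so $p^r \mid c_k(n)$ if $p \nmid x-1$. If $p \mid x-1$, note that $p^r \mid k$, so that $c_k(n)$ is a multiple of
$$ \frac{x^{p^r}-1}{x-1} = \prod_{0 \leq j < r} \bigl(1 + x^{p^j} + \cdots + x^{(p-1)p^j}\bigr), $$
and $p$ divides each of the $r$ factors.
\end{remark}

\section{The main theorem: proof outline and tools}

\begin{theorem}\label{main}
Let $k \geq 1$. Every multiple $N$ of $E_k = \gcd(2^k-1,k)$ with $N \geq 2^{k^3+3k}$ is the sum of at most $(k^2+k+4)2^k$ binary $k$'th powers.
\end{theorem}

The plan is as follows. Each $B^j-1$ with $j \geq 1$ is a string of $kj$ ones in binary, and so is a binary $k$'th power. This makes a multiple of $B-1$ easy to represent when it has few nonzero digits in base $B$. We bring $N$ to this form by subtracting $2k+2$ binary $k$'th powers. Two of them make it a multiple of $B-1$, and the other $2k$ erase its low digits. Erasing is possible because, for $m \geq n$, the number $a \cdot c_k(m)$ is congruent modulo $B^n$ to the fraction $-a/(2^m-1)$. Adding binary powers thus amounts to adding fractions, and all we need is a common denominator of size at least $B^n$.

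\subsection{Two kinds of numbers that are easy to represent}

\begin{lemma}\label{split}
Let $n \geq 1$ and $q = 2^n-1$. If $a$ is an integer with $q < a \leq 2q$, then $a \cdot c_k(n)$ is less than $2B^n$ and is the sum of two binary $k$'th powers.
\end{lemma}

\begin{proof}
We have $a \cdot c_k(n) \leq 2(B^n-1)$. Also $a = \lfloor a/2 \rfloor + \lceil a/2 \rceil$, and both parts lie in the interval $[2^{n-1}, 2^n-1]$.
\end{proof}

Note that the range $q < a \leq 2q$ meets every residue class modulo $q$.

\begin{lemma}\label{nines}
Let $R$ be a positive multiple of $B-1$ with at most $h$ nonzero digits in base $B$. Then $R$ is the sum of at most $hB$ binary $k$'th powers.
\end{lemma}

\begin{proof}
Let $d_0, d_1, \ldots$ be the digits of $R$, and let $\sigma \leq h(B-1)$ be their sum. Then
$$ R = \sum_{j \geq 1} d_j (B^j-1) + \sigma. $$
Hence $B-1$ divides $\sigma$, and $\sigma$ is the sum of at most $h$ copies of $B-1$. This writes $R$ as the sum of at most $\sigma + h \leq hB$ numbers of the form $B^j-1$.
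\end{proof}

\subsection{A large common denominator}

\begin{lemma}\label{denom}
Let $n \geq 1$ with $n \equiv 1 \pmod k$, and put $q_i = 2^{n+ik}-1$ for $1 \leq i \leq k$. Then $\lcm(q_1,\ldots,q_k) \geq B^n$.
\end{lemma}

\begin{proof}
For $j < i$, the number $\gcd(n+ik,\,n+jk)$ divides $(i-j)k$ and is coprime to $k$, so it is at most $i-j < k$. By \eqref{euclid} we get $\gcd(q_i,q_j) < B$. Writing $L_i = \lcm(q_1,\ldots,q_i)$ and $L_0 = 1$, we have
$$ \frac{L_i}{L_{i-1}} = \frac{q_i}{\gcd(q_i,L_{i-1})} \geq \frac{q_i}{\prod_{j<i} \gcd(q_i,q_j)} \geq \frac{2^nB^i-1}{B^{i-1}} \geq 2^n. $$
Hence $L_k \geq 2^{kn} = B^n$.
\end{proof}

\section{The complete proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every positive integer is a binary first power, so let $k \geq 2$. Then $B \geq 2k \geq 4$. Let $N \geq B^{k^2+3}$ be a multiple of $E_k$.

\medskip

\noindent{\it Step 1: passing to a multiple of $B-1$.}
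Since $\gcd(k,B-1)$ divides $N$, there is an integer $a$ with $ak \equiv N \pmod{B-1}$, and we may take $B-1 < a \leq 2(B-1)$. By Lemma~\ref{cong},
$$ M := N - a \cdot c_k(k) $$
is a multiple of $B-1$. By Lemma~\ref{split}, we have subtracted two binary $k$'th powers, and $M > N - 2B^k \geq B^{k^2+2}$. So there is an $n \geq 1$ with $n \equiv 1 \pmod k$ and
\begin{equation}\label{size}
B^{n+k^2+1} \leq M < B^{n+k^2+k+1}.
\end{equation}

\medskip

\noindent{\it Step 2: erasing the low digits.}
Put $q_i = 2^{n+ik}-1$ for $1 \leq i \leq k$, and $L = \lcm(q_1,\ldots,q_k)$. Let $t$ be the least nonnegative residue of $-LM$ modulo $B^n$. By Lemma~\ref{denom}, we have $0 \leq t < L$.

The integers $L/q_i$ have greatest common divisor $1$, because $L$ is the {\it least\/} common multiple. B\'ezout's identity therefore gives integers $a_i$ with $\sum_i a_i/q_i = t/L$. Change each $a_i$ by a multiple of $q_i$ so that $q_i < a_i \leq 2q_i$. Then
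\begin{equation}\label{partial}
\sum_{1 \leq i \leq k} \frac{a_i}{q_i} = \frac{t}{L} + e
\end{equation}
for an integer $e$. This $e$ is the integer part of the left side, so $0 \leq e \leq 2k$. Define
$$ S := \sum_{1 \leq i \leq k} a_i \, c_k(n+ik) = \sum_{1 \leq i \leq k} \frac{a_i}{q_i}\,\bigl(B^{n+ik}-1\bigr). $$
Multiplying by $L$ and using \eqref{partial}, we find
$$ LS \equiv -\sum_{1 \leq i \leq k} a_i \frac{L}{q_i} = -t - eL \equiv L(M-e) \pmod{B^n}. $$
Since $L$ is odd we may cancel it, and so
\begin{equation}\label{erased}
M - S \equiv e \pmod{B^n}.
\end{equation}

\medskip

\noindent{\it Step 3: representing what is left.}
By Lemma~\ref{cong}, $S$ is a multiple of $B-1$. By Lemma~\ref{split}, it is the sum of $2k$ binary $k$'th powers, and
$$ S < 2\sum_{1 \leq i \leq k} B^{n+ik} < 4B^{n+k^2} \leq M. $$
Hence $R := M-S$ is a positive multiple of $B-1$.

Write $R$ in base $B$. By \eqref{erased}, its lowest $n$ digits are those of $e$, and at most one of these is nonzero because $0 \leq e \leq 2k \leq B$. By \eqref{size}, it has at most $k^2+k+1$ further digits. So Lemma~\ref{nines} applies with $h = k^2+k+2$. Therefore $N = a \cdot c_k(k) + S + R$ is the sum of at most
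$$ 2 + 2k + (k^2+k+2)B \leq (k^2+k+4)2^k $$
binary $k$'th powers.
\end{proof}

\begin{example}
Let $k=2$ and $N = 100000$. Step 1 gives $a = 5$, $M = 99975$, and $n = 3$. In Step 2 we have $L = 31 \cdot 127 = 3937$ and $t = 25$, and \eqref{partial} reads
$$ \frac{60}{31} + \frac{136}{127} = \frac{25}{3937} + 3. $$
Thus $S = 60 \cdot 33 + 136 \cdot 129 = 19524$ and $R = 80451$, which is $103221003$ in base $4$. The resulting sum of binary squares is
$$ N = (10+15) + (2 \cdot 990 + 2 \cdot 8772) + (65535 + 3 \cdot 4095 + 2 \cdot 1023 + 2 \cdot 255 + 63 + 4 \cdot 3). $$
\end{example}

\section{Final remarks}

The extension to other bases is indicated in \cite[Section 5]{KSS}, where composite bases call for an additional argument. The proof above treats all bases alike. Define base-$b$ $k$'th powers by using base-$b$ expansions in place of binary ones.

\begin{theorem}
Let $b \geq 2$ and $k \geq 1$. Every multiple $N \geq b^{k^3+3k}$ of $\gcd\bigl(\frac{b^k-1}{b-1},\,k\bigr)$ is the sum of at most $(k^2+k+4)(b^k+b-2)$ base-$b$ $k$'th powers.
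\end{theorem}

\begin{proof}
Put $B = b^k$, $c_k(n) = (B^n-1)/(b^n-1)$, and $q_i = b^{n+ik}-1$. Wherever $B-1$ served as a modulus or divisor, use instead its divisor $u = c_k(1) = (B-1)/(b-1)$, which is a base-$b$ $k$'th power.

Lemmas~\ref{cong} and~\ref{denom} keep their proofs, with $b$ as the base in place of $2$. Lemma~\ref{split} holds with $q = b^n-1$, since $\lfloor b^n/2 \rfloor \geq b^{n-1}$. In Lemma~\ref{nines}, the digit sum is now the sum of at most $h(b-1)$ copies of $u$, so $hB$ becomes $h(B+b-2)$. Finally, $L$ is coprime to $b$, so it can still be cancelled modulo $B^n$. Steps 1--3 then give at most $2+2k+(k^2+k+2)(B+b-2)$ summands.
\end{proof}

Returning to base $2$, let $W(k)$ be the least number of summands that suffices for all large multiples of $E_k$. For large $n$, choose a multiple $N$ of $E_k$ with
$$ (2^{k-1}-1)B^n < N < 2^{k-1}B^n. $$
A binary $k$'th power with block length greater than $n$ is at least $2^{k-1}B^n$. So every summand in a representation of $N$ has block length at most $n$, and is less than $B^n$. Together with Theorem~\ref{main}, this gives
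$$ 2^{k-1} \leq W(k) \leq (k^2+k+4)2^k, $$
and hence $W(k) = 2^{k+O(\log k)}$. We do not know whether $W(k) = O(2^k)$.

\end{document}
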